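# A sorting proof that the sawtooth minimizes fractional seminorms among two-slope functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Luca, Ponsiglione and Spadaro proved that, among periodic two-slope functions whose descents have quantized length, the sawtooth of minimal period is the only minimizer of the $s$-Gagliardo energy, up to translations, for every $0<s<1$. We give a short elementary proof. Take finitely many translates of any competitor and sort their values at each point. Each sorted function is a translate of the sawtooth, and sorting does not increase the total energy.

## 1. The theorem

Fix $\Lambda,\delta>0$, an integer $L\ge1$ and $0<s<1$, and put
$$p=(1+\Lambda)\delta,\qquad T=Lp .$$
Let $\mathcal A$ be the class of continuous, $T$-periodic, piecewise affine functions $u:\mathbb R\to\mathbb R$ with slopes $1$ and $-\Lambda$, such that the region of slope $-\Lambda$ is a union of intervals of length $\delta$ with disjoint interiors. We call these intervals *cores*. Cores may touch. The energy is
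$$F(u)=\frac1{2T}\int_0^T\!\!\int_{\mathbb R}\frac{|u(x)-u(y)|^2}{|x-y|^{1+2s}}\,dy\,dx .$$
It is finite on $\mathcal A$, since these functions are bounded and Lipschitz. On $T$-periodic functions it is invariant under horizontal and vertical translations.

Let $\bar u$ be the $p$-periodic function equal to $-\Lambda x$ on $[-\delta,0]$ and to $x$ on $[0,\Lambda\delta]$. A *sawtooth* is any function $\bar u(\cdot-x_0)+y_0$ with $x_0,y_0\in\mathbb R$. Every sawtooth belongs to $\mathcal A$ and has energy $F(\bar u)$.

**Theorem** ([1, Theorem 1.3]). *Every $u\in\mathcal A$ satisfies $F(u)\ge F(\bar u)$, with equality if and only if $u$ is a sawtooth.*

### Previous proofs

The proof in [1] is the simplest earlier proof of this statement that I know. It has five ingredients:

1. the existence of a minimizer $u$;
2. a formula for the first variation when a core is moved, which needs local integrability of the principal value $(-\Delta)^su$ and an estimate of the quadratic remainder;
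3. the vanishing of the integral of $(-\Delta)^s\bar u$ over a core;
4. a sawtooth barrier lying below $u$ and touching it along a core;
5. the strong comparison principle for $(-\Delta)^s$.

Existence, the two estimates in item 2 and the barrier property are left to the reader there.

Later papers treat variants in which the cores are replaced by jumps or mollified jumps. De Luca, Goldman and Ponsiglione [2] compute first and second variations in the positions of the jumps and analyse collisions. Pini and Santilli [3] extend that scheme to non-quadratic Gagliardo energies. De Luca, Pini, Ponsiglione and Santilli [4] treat $|s|<\frac12$ by Fourier analysis and the Cohn–Kumar theorem. Earlier, Fanzon, Ponsiglione and Scala [5] applied Jensen's inequality to a limiting pair energy for point dislocations.

### What is new

The proof below uses none of the five ingredients, and it does not rewrite the energy as a pair interaction. It compares an arbitrary $u\in\mathcal A$ directly with $\bar u$, by integrating one inequality between finite sums. It covers all $s,\Lambda,\delta,L$ and includes the equality case.

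That inequality is the classical rearrangement inequality [6, Theorem 368], which we reprove. Taking minima and maxima of translates is a standard device of Aubry–Mather theory [7, 8], used for nonlocal energies in [9]. The new observation is that the constraint on the cores is a lattice condition, (R) below. This condition survives sorting, and the only $p$-periodic two-slope functions satisfying it are sawteeth.

## 2. The proof

For $a\in\mathbb R^L$, let $a_1^*\le\dots\le a_L^*$ be its entries in nondecreasing order.

**Lemma.** *For $a,b\in\mathbb R^L$,*
$$\sum_k(a_k^*-b_k^*)^2\le\sum_k(a_k-b_k)^2 .$$
*The inequality is strict if $(a_i-a_j)(b_i-b_j)<0$ for some $i,j$.*

*Proof.* Exchanging $b_i$ and $b_j$ changes the right side by $2(a_i-a_j)(b_i-b_j)$. Relabel the indices so that $a$ is nondecreasing, and sort $b$ by exchanging neighbours that are out of order. No such exchange increases the sum, which proves the inequality. If $(a_i-a_j)(b_i-b_j)<0$, first exchange $b_i$ and $b_j$, which strictly lowers the sum, and then apply the inequality. $\square$

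*Proof of the Theorem.* Let $u\in\mathcal A$. The function $x-u(x)$ is constant on each piece where $u$ has slope $1$, and it increases by exactly $(1+\Lambda)\delta=p$ across each core. After adding a constant to $u$, we therefore have
$$x-u(x)\in p\mathbb Z\quad\text{on every piece where $u$ has slope }1. \tag{R}$$
The translates $u_k(x)=u(x+kp)$, $k=1,\dots,L$, also satisfy (R). For each $x$, let
$$v_1(x)\le\dots\le v_L(x)$$
be the numbers $u_1(x),\dots,u_L(x)$ in nondecreasing order.

**Step 1: each $v_k$ is a sawtooth.** Replacing $x$ by $x+p$ permutes $u_1(x),\dots,u_L(x)$ cyclically, so $v_k$ is $p$-periodic.

Cut the line at the corners of the translates and at the points where two pieces of different slopes meet. These points form a locally finite set. On each resulting closed interval the translates are affine and keep their order, so $v_k$ coincides with one of them. Hence $v_k$ is continuous and piecewise affine, has slopes $1$ and $-\Lambda$, and satisfies (R).

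Thus $g(x)=x-v_k(x)$ has slopes $0$ and $p/\delta$, is flat only at heights in $p\mathbb Z$, and satisfies $g(x+p)=g(x)+p$. Let $z$ be its largest zero. To the right of $z$ it cannot be flat before reaching height $p$, so it rises linearly from $0$ to $p$ on $[z,z+\delta]$. Since it is nondecreasing and $g(z+p)=p$, it is constant on $[z+\delta,z+p]$. So $v_k$ has slope $-\Lambda$ on the first interval and slope $1$ on the second. Being $p$-periodic, it is a sawtooth.

**Step 2: the inequality.** By the Lemma, for all $x,y$,
$$\sum_k|v_k(x)-v_k(y)|^2\le\sum_k|u_k(x)-u_k(y)|^2 . \tag{1}$$
Divide by $2T|x-y|^{1+2s}$ and integrate over $(0,T)\times\mathbb R$. By Step 1 and translation invariance,
$$L\,F(\bar u)=\sum_kF(v_k)\le\sum_kF(u_k)=L\,F(u). \tag{2}$$

**Step 3: equality.** The function $d=u_1-u_L=u(\cdot+p)-u$ is continuous and has mean zero over a period. If $d\not\equiv0$, it takes both signs, so $d(x)d(y)<0$ on a nonempty open subset of $(0,T)^2$. On that set (1) is strict, by the Lemma with $i=1$ and $j=L$. Then (2) is strict as well. So $F(u)=F(\bar u)$ forces $d\equiv0$. In that case all the $u_k$ equal $u$, and $u=v_1$ is a sawtooth. $\blacksquare$

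**Example.** Take $\Lambda=\delta=1$, $L=2$ and $u(x)=\operatorname{dist}(x,4\mathbb Z)$, whose two cores touch. The translates are $2-u$ and $u$. Their minimum and maximum are the sawteeth $\operatorname{dist}(x,2\mathbb Z)$ and $2-\operatorname{dist}(x,2\mathbb Z)$.

## 3. Further consequences

This section is not needed for the Theorem. Sorting commutes with adding a constant, so the conclusion of Step 1 holds for every $u\in\mathcal A$, whether or not it has been normalized.

**(a) The sawtooth is optimal at each distance separately.** Let $\Phi:\mathbb R\to[0,\infty)$ be convex. If $a\le a'$ and $b\le b'$, then
$$\Phi(a-b)+\Phi(a'-b')\le\Phi(a-b')+\Phi(a'-b),$$
because the two arguments on the left lie between those on the right and have the same sum. The inequality is strict if $\Phi$ is strictly convex, $a<a'$ and $b<b'$. So the exchange argument proves (1) with $\Phi$ in place of the square. Apply it at the points $x+h$ and $x$, and integrate in $x$ only. For every $u\in\mathcal A$ and every $h\in\mathbb R$, this gives
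$$\int_0^T\Phi\big(u(x+h)-u(x)\big)\,dx\ \ge\ \int_0^T\Phi\big(\bar u(x+h)-\bar u(x)\big)\,dx .$$
Consequently, for every measurable kernel $K\ge0$, the sawteeth minimize
$$\int_0^T\!\!\int_{\mathbb R}\Phi\big(u(x+h)-u(x)\big)K(h)\,dh\,dx$$
on $\mathcal A$. By the argument of Step 3, they are the only minimizers if $\Phi$ is strictly convex, $K>0$ a.e., and the minimum is finite. This includes the $W^{s,q}$ Gagliardo energies for all $0<s<1$ and $1<q<\infty$.

**(b) The case $s=0$** ([1, Theorem 1.6]). *The minimizers of $\int_0^Tu^2$ on $\mathcal A$ are exactly the sawteeth of mean zero.*

Sorting preserves sums of squares, so
$$L\int_0^Tu^2=\sum_k\int_0^Tv_k^2 .$$
Among sawteeth, the integral of the square is least exactly for those of mean zero. Hence these minimize on $\mathcal A$, and for any minimizer $u$ all the $v_k$ have mean zero. Ordered continuous periodic functions with equal means coincide. Therefore $v_1=\dots=v_L=u$.

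**(c) The Peierls–Nabarro model.** Let $W$ be continuous and $p$-periodic. For $T$-periodic $u\in L^2_{\rm loc}(\mathbb R)$, with no constraint on slopes, set
$$G(u)=F(u)+\frac1T\int_0^TW\big(u(x)-x\big)\,dx .$$
*Every minimizer of $G$ is $p$-periodic almost everywhere.*

A minimizer $u$ has finite energy, and each translate $u_k$ has the same energy. Sorting preserves the sum of the potential terms. If $u(\cdot+p)-u$ is not zero a.e., it takes each sign on a set of positive measure, so (1) is strict on a set of positive measure. Then $\sum_kG(v_k)<L\,G(u)$, which contradicts minimality.

For $T=1=Lp$ and $W=\delta^{-2}\operatorname{dist}^2(\cdot,p\mathbb Z)$, this gives the $p$-periodicity expected in [1, Section 3].
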